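\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hspace*{\fill}\rule{6pt}{6pt}\medskip}
\newcommand{\sub}[2]{\medskip{\bf #1.} {\it #2.}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\tR}{\widetilde R}
\newcommand{\tC}{\widetilde C}

\title{A short proof of the Kulikov--Kulikov inequality for generic coverings of the plane.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V.S.~Kulikov and Vik.S.~Kulikov bounded the degrees of two nonequivalent
generic coverings of $\PP^2$ by surfaces with A-D-E-singularities which have
the same branch curve. We give a short proof of their inequality. It needs
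neither computations on a resolution nor the classification of singularities:
the local analysis comes down to two factorizations. The Chisini conjecture
for $m$-canonical coverings, $m\ge 4$, follows in a few lines, without the
inequalities of Miyaoka and Noether and without assuming that the two surfaces
have the same invariants. For completeness we also prove, by Mather's method,
that a generic projection is a generic covering.
\end{abstract}

\section*{Introduction}

Let $X$ be an irreducible normal complex projective surface, $f:X\to\PP^2$ a
finite morphism, and $B\subset\PP^2$ its reduced branch curve, or
{\it discriminant curve}. The morphism $f$ is a {\it generic covering} if,
over a small neighbourhood of each point $b\in B$, it consists of unramified
sheets and exactly one of the following pieces, written in suitable analytic
coordinates $x,y$ centred at $b$:

(i) a {\it double plane} $z^2=h(x,y)$, where $h$ is a reduced equation of $B$.
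If $B$ is non-singular at $b$, this is a {\it fold}; otherwise $b$ is called an
{\it s-point};

(ii) two folds $z_1^2=x$ and $z_2^2=y$. Then $b$ is called a {\it p-node};

(iii) a {\it pleat} $y=z^3+xz$. Then $b$ is called a {\it p-cusp}.

\noindent This is the local description in \cite[2.1]{KK}, except that we do
not require $h$ to have an A-D-E-singularity. The curve $B$ may be reducible.
Coverings $f_1$ and $f_2$ are {\it equivalent} if $f_1=f_2\circ\varphi$ for an
isomorphism $\varphi$ between their domains.

Chisini's conjecture says that a generic covering of degree at least 5 by a
non-singular surface can be recovered from $B$. Vik.S.~Kulikov \cite{K1}
proved this when the degree exceeds an explicit function of the invariants of
$B$. From his inequality the conjecture was deduced for degrees at least 12 by
Nemirovski \cite{N}, and for generic linear projections in \cite{K3}. For other
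classes of coverings see \cite{MP}, \cite{K2}, \cite{K5} and the survey
\cite{K4}. V.S.~Kulikov and Vik.S.~Kulikov \cite{KK} extended the inequality
to surfaces with A-D-E-singularities, so as to include canonical models of
surfaces of general type. The aim of this paper is a simpler proof of that
extension. We also reprove the two theorems which accompany it in \cite{KK}.

The first of them supplies the examples.

\begin{thm}\label{T1}
Let $X\subset\PP^r$ be an irreducible surface whose singular points are
isolated and analytically of the form $z^2=h(x,y)$. Then a generic linear
projection $X\to\PP^2$ is a generic covering.
\end{thm}

In \cite{KK} this is proved after a Veronese re-embedding. Ciliberto and
Flamini \cite{CF} removed that restriction by means of focal loci. Both proofs
pass through a surface with ordinary singularities in $\PP^3$. The proof below
does not; it is Mather's argument \cite{M} (see also \cite{ABO}) written out
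for surfaces, and we claim no novelty for it.

Now let $f_i:X_i\to\PP^2$, $i=1,2$, be generic coverings of degrees $N_i$,
with ramification curves $R_i$ and a common discriminant curve $B$ of degree
$d=2\bar d>0$. A node or an ordinary cusp of $B$ gets two letters, s or p, the
first giving its type for $f_1$ and the second its type for $f_2$. We write
$n_{ss},n_{sp},n_{ps},n_{pp}$ for the corresponding numbers of nodes, and
$c_{ss},c_{sp},c_{ps},c_{pp}$ for those of cusps. The main theorem is the
following.

\begin{thm}\label{T2}
Put $g_1=p_a(R_1)$ and $\iota_1=2n_{sp}+2c_{sp}+c_{pp}$. If $f_1$ and $f_2$
are not equivalent, then
$$
\deg f_2\le\frac{4(3\bar d+g_1-1)}{2(3\bar d+g_1-1)-\iota_1}\,,
\eqno(1)
$$
and the denominator is at least $d$.
\end{thm}

Call a generic covering $f:X\to\PP^2$ {\it $m$-canonical} if the preimage of a
line is numerically equivalent to $mK_X$, where $m$ is a positive integer. For
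$m\ge5$ the canonical model $X$ of a surface of general type is embedded by
$|mK_X|$ (Bombieri, see \cite{BPV}). Its generic projections are then
$m$-canonical generic coverings by Theorem \ref{T1}.

\begin{thm}\label{T3}
Let $f_1$ and $f_2$ be generic coverings with the same discriminant curve. If
$f_1$ is $m$-canonical and $\deg f_2>12+4/m$, then they are equivalent. In
particular, they are equivalent if each $f_i$ is $m_i$-canonical with
$m_i\ge4$.
\end{thm}

This contains Theorem 0.3 of \cite{KK}, where $m_1=m_2\ge5$ and the two
surfaces have the same $K^2$ and $\chi$.

We keep the plan of \cite{K1} and \cite{KK}: normalize the fibre product of
the coverings, split the preimage of $R_1$ into two parts, and apply the Hodge
index theorem. In \cite{KK} this is done on a resolution. It requires a
canonical cycle for every A-D-E type, a study of seven kinds of points of $B$,
and the tracking of self-intersections through chains of blow-ups. The later
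results surveyed in \cite{K4} also use a resolution. They concern coverings
with the same local monodromy, so that sp-points do not occur there. Our
simplifications are these.

1) The two parts are already Cartier divisors on the singular normalization.
By the projection formula only their mutual intersection has to be computed,
and the singular points of $X_2$ need not be examined at all.

2) One substitution normalizes the fibre product at all the relevant points
except pairs of pleats. For those we use the computation of \cite{K1}, in the
form of a factorization.

3) Irreducibility of the fibre product follows by counting the subsets moved
by a transposition. This replaces the case analysis of subgroups of
$S_{N_1}\times S_{N_2}$ in \cite{K1}, on which \cite{KK} relies.

4) The lower bound $d$ for the denominator gives Theorem \ref{T3} at once.
This bound is implicit in \cite[(5.23)]{KK}, but only positivity is used
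there, and the pluricanonical case is settled by the inequalities of
Hirzebruch--Miyaoka and Noether.

In \S1 we prove Theorem \ref{T1}. The proof of the main theorem is independent
of \S1 and occupies \S\S2--4: the local computation is in \S2, two numerical
lemmas are in \S3, and irreducibility and the conclusion are in \S4.
Theorem \ref{T3} is deduced in \S5.

\section{Fibres of a generic projection.}

\sub{1.1}{The singular points of $X$}
Let $A$ be the variety of triples $a=(s_0,s_1,s_2)$ of linear forms without a
common zero on $X$, and let $f_a:X\to\PP^2$ be the corresponding finite
morphism. The surface $X$ is normal, hence Cohen--Macaulay, so the finite map
$X\times A\to\PP^2\times A$ is flat.

For generic $a$, the fibre through a singular point $P$ is cut out by two
generic hyperplanes through $P$. Its length at $P$ is
${\rm mult}_PX=2$, and by Bertini's theorem it is reduced elsewhere. So $f_a$
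is unramified at the other points of this fibre and is a flat double covering
$z^2=h(x,y)$ near $P$. Here $h$ is reduced because $X$ is normal, and we are
in case (i). The germ $h=0$ does not depend on the presentation of $(X,P)$ as
a double plane: it has the same Tjurina algebra as $(X,P)$, and this algebra
determines a reduced plane curve germ \cite{MY}.

At a given non-singular point of $X$ the condition $df_a=0$ has codimension 4
in $A$. Hence for generic $a$ it holds at no such point.

\sub{1.2}{Moving a fibre}
Partition $\PP^2\times A$ into finitely many non-singular locally closed
subvarieties, on each of which the number of points of $f_a^{-1}(b)$ is
constant. By generic smoothness, over a dense open subset of $A$ each of them
is either empty or projects submersively. Fix $a$ in this subset and generic
in the sense of 1.1, and let $b\in\PP^2$ be arbitrary.

Every holomorphic arc $a(t)$ with $a(0)=a$ lifts to an arc $(b(t),a(t))$
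through $(b,a)$ inside one subvariety of the partition. By flatness, for small
$t$ there is at least one point of $f_{a(t)}^{-1}(b(t))$ near each point of
$f_a^{-1}(b)$. Since the number of points is constant, there is
{\it exactly one}.

\sub{1.3}{Proof of Theorem \ref{T1}}
Let $b$ be a branch point outside $f_a({\rm Sing}\,X)$. By 1.1 we can choose
coordinates on $\PP^2$ such that $b=(1:0:0)$ and, with $x=s_1/s_0$ and
$y=s_2/s_0$, the differential $dx$ is non-zero at every point of the fibre.

Let $P_j$ be the points of the fibre of multiplicities $\mu_j\ge2$. By the
versal unfolding theorem for the function $z^\mu$ \cite{AGV}, there are
coordinates $x,z$ at $P_j$ in which, with $\mu=\mu_j$,
$$
y=z^\mu+\lambda_{\mu-2}(x)z^{\mu-2}+\dots+\lambda_0(x),\qquad \lambda_i(0)=0.
$$
Put
$$
M_j=\OO_{X,P_j}/(x,z^{\mu-1}),\qquad
\phi_j=\sum_i\lambda_i'(0)z^i\in M_j,
$$
and let $M=\prod M_j$ and $\phi=(\phi_j)\in M$. We claim that $1$ and $\phi$
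span $M$.

Let $\ell_1,\ell_2$ be affine linear functions on the chart $s_0\ne0$ of
$\PP^r$. Apply 1.2 to the projections $(x+t\ell_1,\,y+t\ell_2)$, and write
$b(t)=(\alpha t,\beta t)+O(t^2)$. Near $P_j$ the first equation of the moving
fibre gives $x=t(\alpha-\ell_1)+O(t^2)$. The second then becomes
$$
z^\mu+t\bigl((\alpha-\ell_1)\phi_j+\ell_2-\beta\bigr)+O(t^2)=0,
$$
where $\ell_1,\ell_2$ are restricted to $x=0$. This equation has only one
small root $\zeta(t)$. By the Weierstrass preparation theorem its left side is
a unit times $(z-\zeta(t))^\mu$, with $\zeta$ holomorphic. So the coefficient
of $t$ is divisible by $z^{\mu-1}$. As $\alpha$ and $\beta$ do not depend on
$j$, we get
$$
\ell_2-\ell_1\phi=\beta-\alpha\phi\quad\mbox{in }M.
$$
Thus $\CC+\CC\phi$ is stable under multiplication by affine linear functions.
These generate the algebra $M$, because ${\rm Spec}\,M$ is a closed subscheme
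of the chart. The claim follows.

Hence $\sum(\mu_j-1)\le2$, and in the case of equality $\phi$ is not a
constant. A single point with $\mu=2$ is the fold $y-\lambda_0(x)=z^2$. Two
such points are folds whose branch curves have distinct slopes
$\phi_1\ne\phi_2$, which is case (ii). For a point with $\mu=3$ we have
$y-\lambda_0(x)=z^3+\lambda_1(x)z$ with $\lambda_1'(0)\ne0$, which is a pleat.
\epf

\section{Local equations of the fibre product.}

\sub{2.1}{One covering}
For a generic covering $f$ we have $f^*B=2R+C$, where $R$ is the ramification
curve, $f_*R=B$, and $R+C$ is reduced. On the double plane (i) the curve $R$
is $z=0$, and $C$ is absent. In case (ii) the equation $xy$ of $B$ lifts to
$z_1^2y$ and to $xz_2^2$. In case (iii) the equation of $B$ lifts to
$$
4x^3+27y^2=(3z^2+x)^2(3z^2+4x).
$$
So $R$ and $C$ are Cartier divisors, and they meet only over p-nodes and
p-cusps. Both $X$ and $C$ are non-singular at the points of $R\cap C$. Over
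each p-node or p-cusp, the intersection multiplicities of $R$ and $C$ add up
to 2.

\sub{2.2}{Two coverings}
Write $f_i^*B=2R_i+C_i$. The product $X_1\times_{\PP^2}X_2$ is finite, flat
and generically unramified over $\PP^2$. Hence it is reduced, and each of its
components dominates $\PP^2$. Let $Y$ be its normalization and
$q_i:Y\to X_i$ the projections; then $\deg q_1=N_2$. Write
$$
q_1^*R_1=\tR+\tC,
$$
where $\tR$ consists of the components lying over $R_2$, and $\tC$ of those
lying over $C_2$.

\begin{prop}\label{P}
The divisors $\tR$ and $\tC$ are Cartier, and
$$
q_{1*}\tR=2R_1,\qquad \tR\cdot\tC=\iota_1 .
$$
\end{prop}

\pf Away from $\tR\cap\tC$, each of the two divisors is locally either zero or
$q_1^*R_1$, hence Cartier. We shall see that $Y$ is non-singular at the points
of $\tR\cap\tC$, which gives the first assertion.

These points lie over $R_2\cap C_2$, and $q_{1*}\tR$ can be computed over
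generic points of $B$. It is therefore enough to study $Y$ over pairs
$(P_1,P_2)$ such that $P_1\in R_1$ and {\it $X_2$ is non-singular at $P_2$}.
Let $b=f_1(P_1)=f_2(P_2)$.

\smallskip
1) {\it $P_1$ is not a pleat.} Near $P_1$ the surface $X_1$ is $z^2=h$ and
$R_1$ is $z=0$. Here $h$ is an equation of $B$, or of one branch of $B$ if $b$
is a p-node of $f_1$. Near $P_2$ we can factor
$$
h\circ f_2=r^2s,
$$
where $r$ and $s$ are reduced equations of the parts of $R_2$ and $C_2$ lying
over $h=0$; either may be a unit. The fibre product is the hypersurface
$z^2=r^2s$ in $X_2\times\CC$, and its normalization is
$$
w^2=s,\qquad z=rw. \eqno(2.1)
$$
Indeed, $w^2=s$ is a hypersurface with at most isolated singularities, so it
is normal. Its map to the fibre product is finite, and is an isomorphism where
$r\ne0$. Since $z=rw$, the divisor $\tR$ is $r=0$ and the divisor $\tC$ is
$w=0$.

If $B$ is non-singular at $b$, then $r(P_2)=0$ only for the one fold $P_2$
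over $b$. There we may take $s=1$, and (2.1) consists of two sheets
$z=\pm r$, each mapped isomorphically onto a neighbourhood of $P_1$. Hence
$q_{1*}\tR=2R_1$.

The curves $\tR$ and $\tC$ meet over $(P_1,P_2)$ exactly when
$r(P_2)=s(P_2)=0$. In that case $b$ is a p-node or a p-cusp of $f_2$. It is
not a p-node of $f_1$, since in (ii) the equation of a single branch lifts to
either a square or a coordinate. So $b$ is an sp-node or an sp-cusp.

Over any such $b$ the point $P_1$ is unique, and $r,s$ are equations of
$R_2,C_2$. If $P_2\in R_2\cap C_2$, then $C_2$ is non-singular at $P_2$, so
(2.1) has a single point $Q$ over $P_2$ and is non-singular there. Moreover,
$$
\OO_{Y,Q}/(r,w)=\OO_{X_2,P_2}/(r,s).
$$
By 2.1, every sp-node and every sp-cusp contributes 2 to $\tR\cdot\tC$.

\smallskip
2) {\it $P_1$ is a pleat.} Now $b$ is a cusp, so $P_2\in R_2\cap C_2$ only if
$P_2$ is a pleat too, and then $b$ is a pp-cusp. The two pleats are isomorphic
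over a neighbourhood of $b$. Indeed, the local fundamental group of the
complement of a cusp is generated by two meridians. The monodromy of a pleat
sends them to distinct transpositions in $S_3$, and all ordered pairs of
distinct transpositions in $S_3$ are conjugate.

We may thus write the pleats as $y=u^3+xu$ and $y=v^3+xv$. In the coordinates
$x,u,v$ their fibre product is
$$
(u-v)(u^2+uv+v^2+x)=0, \eqno(2.2)
$$
and $Y$ is locally the disjoint union of these two non-singular surfaces. On
the first, $q_1^*R_1=q_2^*R_2$, so $\tC$ is absent. On the second, $u,v$ are
coordinates, and the equations of $R_1$ and $R_2$ become
$$
3u^2+x=(u-v)(2u+v),\qquad 3v^2+x=(v-u)(2v+u).
$$
So $\tR$ is $u=v$ and $\tC$ is $2u+v=0$. Every pp-cusp contributes 1 to
$\tR\cdot\tC$.

\smallskip
The total is $2n_{sp}+2c_{sp}+c_{pp}=\iota_1$.
\epf

\section{Numerical invariants.}

\sub{3.1}{The self-intersection of the ramification curve}
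Let $f:X\to\PP^2$ be a generic covering whose discriminant curve has degree
$d=2\bar d$, with $n_p$ p-nodes and $c_p$ p-cusps. Let $L$ be the preimage of
a line. The Hurwitz formula $K_X=R-3L$ holds on the non-singular locus, hence
on $X$. In particular $K_X$ is Cartier. Since $f_*R=B$, the projection formula
gives $R\cdot L=d$.

\begin{lem}\label{L1}
$R^2=3\bar d+p_a(R)-1=\frac12d^2-n_p-c_p$.
\end{lem}

\pf Adjunction on the Gorenstein surface $X$ gives
$2p_a(R)-2=R\cdot(R+K_X)=2R^2-3d$. By 2.1,
$d^2=R\cdot f^*B=2R^2+R\cdot C=2R^2+2n_p+2c_p$.
\epf

\sub{3.2}{The denominator in (1)}

\begin{lem}\label{L2}
$2R_1^2-\iota_1\ge d$.
\end{lem}

\pf Let $n$ and $c$ be the total numbers of nodes and ordinary cusps of $B$.
A generic polar of $B$ has degree $d-1$ and no common component with $B$. If
$h$ is a local equation of $B$, the equation of the polar lies in
$(h,h_x,h_y)$. This ideal is $(x,y)$ for $h=xy$ and $(x^2,y)$ for $h=y^2-x^3$.
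So the polar meets $B$ with multiplicity at least 2 at a node and at least 3
at a cusp, and B\'ezout's theorem gives $2n+3c\le d(d-1)$. By Lemma \ref{L1},
\begin{align*}
2R_1^2-\iota_1&=d^2-2(n_{sp}+n_{ps}+n_{pp})-2(c_{sp}+c_{ps})-3c_{pp}\\
&\ge d^2-2n-3c\ \ge\ d .
\end{align*}
\epf

\section{The main inequality.}

\sub{4.1}{Irreducibility of the fibre product}

\begin{lem}\label{L3}
If $Y$ is reducible, then $f_1$ and $f_2$ are equivalent.
\end{lem}

\pf Let $F_i$ be the fibre of $f_i$ over a point outside $B$. The group
$\pi=\pi_1(\PP^2\setminus B)$ acts transitively on $F_i$. It is generated by
meridians, and each meridian acts as a transposition on both $F_1$ and $F_2$.
A transitive group generated by transpositions is the full symmetric group, so
$\pi$ induces all permutations of $F_2$.

The components of $Y$ correspond to the orbits of $\pi$ in $F_1\times F_2$.
Suppose that $O$ is an orbit other than the whole set. The map
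$$
\psi:\ P\longmapsto\{Q\in F_2\mid (P,Q)\in O\}
$$
from $F_1$ to the set of subsets of $F_2$ is equivariant. Hence its image is
the set of all $k$-element subsets, for some $k$ with $0<k<N_2$, and its
non-empty fibres all have the same cardinality $e$.

A meridian moves $2\binom{N_2-2}{k-1}$ of these subsets, and so it moves every
point of $F_1$ lying over them. But it moves only two points of $F_1$.
Therefore
$$
e\binom{N_2-2}{k-1}=1,
$$
that is, $e=1$ and $k$ is $1$ or $N_2-1$. Passing to complements if necessary,
we obtain from $\psi$ an equivariant bijection $F_1\to F_2$. Thus the
coverings are isomorphic over $\PP^2\setminus B$. The isomorphism extends over
$B$, because $X_1$ and $X_2$ are normal and finite over $\PP^2$.
\epf

\sub{4.2}{Proof of Theorem \ref{T2}}
We use the Hodge index theorem in the following form: if $D$ and $E$ are
Cartier divisors on an irreducible projective surface and $D^2>0$, then
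$D^2E^2\le(D\cdot E)^2$. The singular case follows from the non-singular one
\cite{BPV}, since birational pull-back preserves these intersection numbers.

Put $\rho=R_1^2$. By Lemmas \ref{L1} and \ref{L2}, $\rho=3\bar d+g_1-1$ and
$2\rho-\iota_1\ge d>0$; in particular $\rho>0$. For $D=q_1^*R_1=\tR+\tC$, the
projection formula and Proposition \ref{P} give
$$
D^2=N_2\rho,\qquad D\cdot\tR=2\rho,\qquad
\tR^2=D\cdot\tR-\tC\cdot\tR=2\rho-\iota_1 .
$$
If the coverings are not equivalent, then $Y$ is irreducible by
Lemma \ref{L3}, and hence
$$
N_2\,\rho\,(2\rho-\iota_1)\le4\rho^2 .
$$
Dividing by $\rho(2\rho-\iota_1)$ gives (1).
\epf

\section{The Chisini conjecture for pluricanonical coverings.}

\sub{5.1}{Proof of Theorem \ref{T3}}
Let $f_1$ be $m$-canonical, and let $L\subset X_1$ be the preimage of a line.
Then $R_1\equiv K_{X_1}+3L\equiv(3+\frac1m)L$, so that
$R_1^2=(3+\frac1m)\,d$. If $f_2$ is not equivalent to $f_1$, then
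Theorem \ref{T2} gives
$$
\deg f_2\le\frac{4R_1^2}{d}=12+\frac4m\,.
$$
This proves the first assertion. If each $f_i$ is $m_i$-canonical with
$m_i\ge4$, then $K_{X_2}^2$ is a positive integer, and
$\deg f_2=m_2^2K_{X_2}^2\ge16>12+4/m_1$. This proves the second.
\epf

\begin{rem}
{\rm It is noted in \cite[6.4]{KK} that, for two surfaces with equal
invariants, the finer estimates made there also cover $m=3$, $m=2$ with
$K^2>2$, and $m=1$ with $K^2>9$. Theorem \ref{T3} covers these values of $m$
only for $K^2>1$, $K^2>3$ and $K^2>16$ respectively.}
\end{rem}

\begin{thebibliography}{ABO}

\bibitem[ABO]{ABO} A.~Alzati, E.~Ballico, G.~Ottaviani, {\it The theorem of
Mather on generic projections for singular varieties}, arXiv:math/0006072.

\bibitem[AGV]{AGV} V.I.~Arnold, S.M.~Gusein-Zade, A.N.~Varchenko,
{\it Singularities of differentiable maps}, vol.~I, Birkh\"auser, 1985.

\bibitem[BPV]{BPV} W.~Barth, C.~Peters, A.~Van de Ven, {\it Compact complex
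surfaces}, Springer, 1984.

\bibitem[CF]{CF} C.~Ciliberto, F.~Flamini, {\it On the branch curve of a
general projection of a surface to a plane}, Trans. Amer. Math. Soc.
{\bf 363} (2011), 3457--3471.

\bibitem[KK]{KK} V.S.~Kulikov, Vik.S.~Kulikov, {\it Generic coverings of the
plane with A-D-E-singularities}, Izv. Math. {\bf 64}:6 (2000), 1153--1195.
Numbering is that of arXiv:math/0002174.

\bibitem[K1]{K1} Vik.S.~Kulikov, {\it On Chisini's conjecture}, Izv. Math.
{\bf 63}:6 (1999), 1139--1170.

\bibitem[K2]{K2} Vik.S.~Kulikov, {\it Generalized Chisini's conjecture},
Proc. Steklov Inst. Math. {\bf 241} (2003), 110--119.

\bibitem[K3]{K3} Vik.S.~Kulikov, {\it On Chisini's conjecture. II},
Izv. Math. {\bf 72}:5 (2008), 901--913.

\bibitem[K4]{K4} Vik.S.~Kulikov, {\it Theorems of Chisini type},
arXiv:2306.10481.

\bibitem[K5]{K5} Vik.S.~Kulikov, {\it On finite covers of projective spaces,
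generic outside of codimension three}, arXiv:2610.36908.

\bibitem[MP]{MP} S.~Manfredini, R.~Pignatelli, {\it Chisini's conjecture for
curves with singularities of type $x^n=y^m$}, Michigan Math. J. {\bf 50}
(2002); arXiv:math/0011189.

\bibitem[M]{M} J.N.~Mather, {\it Generic projections}, Ann. of Math. {\bf 98}
(1973), 226--245.

\bibitem[MY]{MY} J.N.~Mather, S.S.-T.~Yau, {\it Classification of isolated
hypersurface singularities by their moduli algebras}, Invent. Math. {\bf 69}
(1982), 243--251.

\bibitem[N]{N} S.Yu.~Nemirovski, {\it Kulikov's theorem on the Chisini
conjecture}, Izv. Math. {\bf 65}:1 (2001), 71--74.

\end{thebibliography}

\end{document}
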